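# Guaranteed Power and Minimax Sample Sizes for Difference-in-Differences and Comparative Interrupted Time Series Estimators with Unknown Error Covariances

Claude

*Autonomous unpublished manuscript*

## Abstract

Power formulas for panel studies multiply a standard deviation by a factor, typically 2.80. They ignore that the analysis will use a robust standard error, which can be noisy and dependent on the impact estimate. This article proves finite-sample power guarantees for such analyses. Under normal errors, a t-test with critical value $c$ and an unbiased sandwich variance estimator has 80 percent power at $1.33\sqrt{1+c^2}$ standard deviations. This holds for every linear unbiased estimator, number of clusters, and pattern of heteroskedasticity and autocorrelation. For $c=1.96$ the factor is 2.93, and it cannot be lowered below 2.859. We also solve the sample size problem over all valid tests. Suppose each group in a staggered design has its own unknown covariance matrix and the smallest group has $q\ge5$ clusters. At the 5 percent level and any power of at least 80 percent, the minimax factor is then exactly the noncentral t value with $q-1$ degrees of freedom.

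JEL: C12, C23, C90

Keywords: Statistical power, difference-in-differences designs, cluster-robust inference, Behrens–Fisher problem, minimax tests, Ehrhard's inequality

## 1. Introduction

Panel studies are usually planned under one error model and analyzed without it. Schochet (2021) derives the variances of difference-in-differences (DID) and comparative interrupted time series (CITS) estimators with staggered treatment timing and AR(1) errors. He converts them to sample sizes using a sum of two t quantiles. At the analysis stage, however, researchers use cluster-robust standard errors, because they do not trust the error model (Bertrand et al., 2004). With few or unequal clusters, the resulting statistic does not have a t distribution. Even a correct variance calculation then does not establish that the study has its planned power.

This article addresses two questions. First, how large an effect is certain to be detected with the planned probability by the robust test that will actually be run? Second, how well can any valid test do when the error covariances are unknown?

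Our answer to the first question depends only on the critical value and the target power. At a critical value of 1.96, a 9 percent increase in the conventional sample size guarantees 80 percent power. The conventional formula is exactly the worst case for powers between 50 and 68 percent. At 90 percent power it is not safe, since one dominant cluster raises the required sample by 37 percent.

Our answer to the second question is an exact minimax formula when covariances vary across groups of clusters. When they vary across individual clusters, we determine the minimax factor at conventional levels to within 6 percent for designs with equal group sizes.

Section 2 reviews earlier work, and Sections 3 and 4 set out the framework and assumptions. Section 5 gives the power guarantees and Section 6 the minimax results. Section 7 illustrates them, and Section 8 concludes. Appendix A contains all proofs.

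## 2. Related Literature

The panel power literature calculates variances for increasingly realistic designs (Frison & Pocock, 1992; McKenzie, 2012; Burlig et al., 2020; Schochet, 2021). It treats the multiplier of Bloom (1995) as given. Our results concern this multiplier, so they can be combined with any of these variance formulas.

Finite-sample theory for robust tests mostly concerns size. Hsu (1938), Hájek (1962), and Mickey and Brown (1966) show that the smallest group's degrees of freedom are conservative when variances differ across groups. Wang and Liu (2026) study the optimality of Hsu's interval in an inferential-model framework. Bakirov and Székely (2006) show that the t-test remains valid when variances differ across observations. Ibragimov and Müller (2010, 2016) apply this to clusters, and they establish an optimality property against alternatives with equal variances. Our minimax lower bound uses the same kind of equal-variance submodel.

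Less is known about power under heterogeneity. Preinerstorfer and Pötscher (2016) give conditions under which worst-case power is zero or bounded away from zero. Hagemann (2019) and Lau and Li (2025) bound the power of particular tests with few clusters. We are not aware of an earlier nearly sharp bound that is uniform over designs and covariances, or of an exact solution to the minimax power problem in Section 6.

Our main tool is the inequality of Ehrhard (1983). Kwapień (1994) used it to show that the median of a convex function of a normal vector is at most its mean. Paouris and Valettas (2018) and Valettas (2019) used it for lower-tail bounds, and our Lemma 1 is a weighted form of the same argument. We also use the function class of Eaton (1970) and Pinelis (1994), and the device of differentiating in chi-square weights (Székely & Bakirov, 2003).

## 3. Statistical Power Framework

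Let $\hat\beta$ estimate an impact $\beta$ with variance $V>0$, and let $\widehat{se}$ be its estimated standard error. Write

$$\hat\beta=\beta+\sqrt V Z,\qquad \widehat{se}=\sqrt V S .$$

The t-test declares a positive effect if $\hat\beta\ge c\,\widehat{se}$ and a negative effect if $\hat\beta\le -c\,\widehat{se}$, for a fixed critical value $c>0$. By power we mean the probability of declaring the correct sign. The two signs are treated in the same way, so we take $\beta>0$. Power then equals $\Pr(D\le\beta/\sqrt V)$, where

$$D=cS-Z .$$

The variable $D$ is the smallest standardized effect that would be detected given the realized errors. For a target power $\lambda\in(1/2,1)$, the minimum detectable effect in units of the outcome standard deviation $\sigma$ is

$$MDE=F\sqrt V/\sigma,\qquad F=\text{the }\lambda\text{-quantile of }D. \tag{1}$$

Throughout, $X$ is a standard normal variable with density $\phi$ and distribution function $\Phi$, and $z=\Phi^{-1}(\lambda)$. If the standard error were known, the factor would be $F=c+z$. This is 2.80 for $c=1.96$ and $\lambda=0.8$.

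## 4. Definitions, Assumptions, and Error Models

Section 5 uses two general assumptions.

**Assumption 1. Linear estimator and normal errors.** For a standard normal vector $\xi\in\mathbb R^n$ and a unit vector $\mathbf a$, we have $Z=\mathbf a'\xi$.

**Assumption 2. Convex standard error.** $S=S(\xi)$ is nonnegative, convex, and even, with $E(S^2)=1$.

We call $S$ *quadratic* if $S^2=\xi'\mathbf B\xi$ with $\mathbf B$ positive semidefinite. In a correctly specified linear regression, this covers heteroskedasticity-robust, cluster-robust, and jackknife standard errors. It also covers positive semidefinite kernel estimators with fixed bandwidths. The maximum of several such standard errors is convex and even as well.

The condition $E(S^2)=1$ is only a normalization. If $E(\widehat{se}^{\,2})=\tau^2V$, the results apply with $c\tau$ in place of $c$. We do not assume that $S$ is independent of $Z$ or close to 1.

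Section 6 concerns panels with $M$ independent clusters and $P$ periods. The clusters fall into groups $g=1,\dots,G$ of sizes $M_g\ge2$, where a group is a treatment timing group or a comparison group. For cluster $j$ in group $g$, the vector of period means is

$$\mathbf y_j=\alpha_j\mathbf 1+\boldsymbol\mu_g+\mathbf u_j,\qquad \mathbf u_j\sim N(\mathbf 0,\boldsymbol\Sigma_j). \tag{2}$$

The target is $\beta=\sum_g\boldsymbol\omega_g'\boldsymbol\mu_g$, for known nonzero vectors $\boldsymbol\omega_g$ with $\boldsymbol\omega_g'\mathbf 1=0$. For the pooled DID estimator, $\boldsymbol\omega_g$ is proportional to the post-period average minus the pre-period average. For the fully-interacted CITS estimator, the extrapolated pre-period trendline replaces the pre-period average. The usual identifying assumptions make $\beta$ an average treatment effect and play no other role here.

Put $x_j=\boldsymbol\omega_g'\mathbf y_j$, with group means $\bar x_g$ and sample variances $s_g^2$. Then

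$$\hat\beta=\sum_g\bar x_g,\qquad V=\sum_g\frac1{M_g^2}\sum_{j\in g}\boldsymbol\omega_g'\boldsymbol\Sigma_j\boldsymbol\omega_g,\qquad \widehat{se}^{\,2}=\sum_g\frac{s_g^2}{M_g} \tag{3}$$

satisfy Assumptions 1 and 2. We consider two error models. In both, covariance matrices are unknown and may be singular, subject to $V>0$.

- **Model A.** $\boldsymbol\Sigma_j$ is the same within each group and otherwise unrestricted.
- **Model B.** Every $\boldsymbol\Sigma_j$ is unrestricted.

As a running example, we use the Tennessee school study described by Schochet (2021). It has timing groups of 19, 20, and 12 schools. Treating its 28 comparison schools as one shared group gives $G=4$.

## 5. Power Guarantees for Robust t-Tests

### 5.1. A Universal Factor

Because $S$ is even and $Z$ is odd, $E(SZ)=0$. Hence $E(D^2)=1+c^2$ for every design and covariance structure. Chebyshev's inequality alone would give $F\le4.92$ at conventional values. The convexity of $D$ gives much more.

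Let $m_k(u)=E(X-u)_+^k$, where $x_+=\max(x,0)$. Define $u$ and $\kappa$ by

$$u+\frac{m_2(u)}{m_1(u)}=z,\qquad \kappa=\frac{\sqrt{m_2(u)}}{m_1(u)}. \tag{4}$$

The left side of the first equation equals $(1-\Phi(u))/m_1(u)$, which increases from 0 to $\infty$, so $u$ is unique. For $\lambda=0.8$ we have $\kappa=1.3298$, and for $\lambda=0.9$ we have $\kappa=1.8132$.

**Theorem 1.** Under Assumptions 1 and 2, with $\bar S=E(S)$,

$$F\ \le\ c\bar S+\sqrt{\kappa^2-1}\,\sqrt{1+c^2(1-\bar S^2)}\ \le\ \kappa\sqrt{1+c^2}. \tag{5}$$

If $S$ is not required to be even, the largest possible value of $F$ is exactly $z+\kappa c$.

Thus, whether or not the variance estimator is biased, power is at least 80 percent whenever

$$|\beta|\ \ge\ 1.33\sqrt{Var(\hat\beta)+c^2E(\widehat{se}^{\,2})}. \tag{6}$$

For an unbiased variance estimator and $c=1.96$, the factor is 2.93. Solving (5) for $\lambda$ shows that a study planned with 2.80 has at least 77 percent power.

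The first bound in (5) is a rigorous counterpart of the normal approximation to the noncentral t distribution of Jennett and Welch (1939). It uses $\sqrt{\kappa^2-1}=0.877$ in place of $z=0.842$ and needs no independence. The last statement of the theorem covers fixed treatment effect heterogeneity across clusters. Such heterogeneity shifts the residuals, so that $S$ remains convex but is no longer even.

### 5.2. Sharpness

Let $\bar F$ be the supremum of $F$ over all dimensions and all quadratic $S$ satisfying Assumption 2.

One example shows that Theorem 1 is nearly sharp at 80 percent power. Take $S^2=\chi^2_2/2$, independent of $Z$. Then

$$\Pr(|\delta+Z|<cS)=\frac{c}{\sqrt{c^2+2}}\exp\left(-\frac{\delta^2}{c^2+2}\right).$$

For $c=1.96$, this example and (5) give $2.859\le\bar F\le2.927$. The next theorem identifies the worst case at lower and higher powers.

**Theorem 2.**

(a) If $z\le(2\Phi(c)-1)/c$, then $\bar F=c+z$.

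(b) Let $c>1$ and $\gamma=(c-1)/(c+1)$. For every $\lambda$, $\bar F\ge(c+1)z$. If $z\ge4\phi(0)$, let $v\ge0$ solve $v+m_3(v)/m_2(v)=z$. Then

$$\bar F\le(c+1)\left[z+\frac{(z-v)\gamma^3}{3}\exp\left(-\frac{v^2(\gamma^{-2}-1)}{2}\right)\right]. \tag{7}$$

For $c=1.96$, part (a) applies up to 68.6 percent power. In this range, estimating the standard error never increases the minimum detectable effect for a given $c$.

The upper bound in part (b) applies from 94.5 percent power upward. Its distance from $(c+1)z$ vanishes exponentially fast in $z^2$. The lower bound comes from $S=|Z|$, which is what (3) yields when one cluster carries all the variance. At high power, therefore, the worst-case factor is essentially $(c+1)z$ rather than $c+z$. Table 1 reports the bounds.

### 5.3. Non-Normal Errors

For quadratic $S$, write $Z=\sum_i a_i\xi_i$ and $S=\|\sum_i\mathbf v_i\xi_i\|$, where $\sum_i\|\mathbf v_i\|^2=1$. Let $F$ be the factor under normality.

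**Theorem 3.** Suppose the $\xi_i$ are independent with mean 0 and variance 1. Let $\Lambda$ be the sum of $(|a_i|+c\|\mathbf v_i\|)^3E|\xi_i|^3$ over the non-normal $\xi_i$. Then, for every $\eta>0$,

$$\Pr(D\le F+2\eta)\ge\lambda-26\Lambda/\eta^3. \tag{8}$$

The normal-theory guarantees therefore hold asymptotically whenever $\Lambda\to0$. This includes studies with many small clusters, a few large clusters, or a mix of the two. The standard error need not be consistent.

## 6. Minimax Sample Sizes

The results above take the test as given. We now consider all rules that use the data in (2) to declare a positive effect, a negative effect, or neither.

A rule is *valid* at level $\alpha$ if each of the two declarations has probability at most $\alpha/2$ whenever $\beta=0$. The *minimax factor* $F^*$ is the infimum of all $\delta$ for which some valid rule has power at least $\lambda$ whenever $|\beta|\ge\delta\sqrt V$. Both requirements must hold throughout the error model. Thus $F^*$ is the best factor available to a planner who can specify $V$ and nothing more about the covariances.

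Let $q=\min_gM_g$ and $\nu=q-1$. In this section, $c$ is the upper $\alpha/2$ quantile of Student's distribution with $\nu$ degrees of freedom. Let $\delta_\nu$ be the usual noncentral t value, defined by

$$\Pr\left(\delta_\nu+X\ge c\sqrt{\chi^2_\nu/\nu}\right)=\lambda, \tag{9}$$

with $X$ and $\chi^2_\nu$ independent.

### 6.1. Covariances That Vary Across Groups

Let $\tilde s_g^2$ be the sample variance of $x_j$ over $q$ prespecified clusters in group $g$. Consider the t-test with the estimator $\hat\beta$ in (3), critical value $c$, and

$$\widehat{se}^{\,2}=\sum_g\tilde s_g^2/M_g. \tag{10}$$

With equal group sizes, this is the cluster-robust test in (3) with Hsu's degrees of freedom.

**Theorem 4.** In Model A, $\delta_\nu\le F^*\le\kappa\sqrt{1+c^2}$. Suppose also that $q\ge5$, $c^2\ge2.3$, and

$$\delta_\nu\ge b_0+1/b_0,\qquad\text{where } b_0=\max\{2.3,\ c\sqrt{1+2/\nu}\}. \tag{11}$$

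Then $F^*=\delta_\nu$, and the test in (10) attains it. In particular, $F^*=\delta_\nu$ for $\alpha=0.05$, every $\lambda\ge0.8$, and every design with $q\ge5$.

The formula is exact for any number of timing groups and any number of periods. In the running example, $q=12$, so $F^*=3.08$ at 80 percent power. The cluster-by-period count in Schochet (2021) gives 523 degrees of freedom and a factor of 2.81. No valid test can guarantee that smaller factor in Model A.

The main step in the proof shows that spreading the variance across groups never reduces power. This does not follow from Jensen's inequality, as the corresponding statement about size does, because the Type II error is not convex in the variance estimate.

### 6.2. Covariances That Vary Across Clusters

Let $r=\max_g M_g/(q\lfloor M_g/q\rfloor)$. This ratio is 1 when every group size is a multiple of the smallest.

**Theorem 5.** In Model B with $\alpha\le0.083$,

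$$\delta_\nu\le F^*\le r\kappa\sqrt{1+c^2}. \tag{12}$$

Moreover, for $\alpha=0.05$ and $\lambda=0.8$, we have $\kappa\sqrt{1+c^2}\le1.06\,\delta_\nu$ for every $\nu\ge1$.

The upper bound is achieved by the test of Ibragimov and Müller (2010), applied to $q$ replicates of the design. When $r=1$, no valid procedure improves on this test's guaranteed factor by more than 6 percent at conventional levels. In Table 2, the actual gap is below 5 percent in every row.

## 7. An Illustrative Power Analysis

We revisit a pooled DID design from Table 3 of Schochet (2021). It has 8 periods, treatment start times of 4 and 6, and four equal groups. The planning values are an autocorrelation of 0.4, an intraclass correlation of 0.05, and 100 individuals per cluster and period. His variance formula gives $V=0.189\sigma^2/M$, and he reports that 37 clusters are needed for an $MDE$ of 0.20.

We keep this value of $V$ and drop the other restrictions on the covariances. With $M=4q$, the target is met if $F\le\sqrt{4q/4.725}$. This threshold is 3.05 for $q=11$, 3.19 for $q=12$, and 3.32 for $q=13$. Comparing these values with Table 2 gives two conclusions.

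- In Model A, the smallest adequate design has exactly 48 clusters. With 44, no valid test guarantees 80 percent power.
- In Model B, at least 48 clusters are necessary and 52 are sufficient.

Most of the increase from 37 is the cost of valid inference when the variance may be concentrated in one group. Allowing each cluster its own covariance matrix adds at most one cluster per group.

## 8. Conclusions

A variance calculation is enough to guarantee the power of a robust t-test. Formula (6) converts it into a detectable effect without further knowledge of the error covariances. At conventional levels, the smallest group determines the best possible factor, exactly so when covariances are constant within groups.

Some questions remain open. At 80 percent power, we locate the worst-case factor for $c=1.96$ only within $[2.859,2.927]$. We have bounds, rather than the exact minimax factor, for Model B and for $q\le4$.

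The results also have limits. Theorems 1 to 3 concern power and do not certify that a given critical value controls size. They do not cover estimated regression weights or data-dependent critical values, such as those from the wild bootstrap. Finally, all the guarantees require a planning value that is at least the true $V$.

**Table 1. Worst-case factor $\bar F$ for $c=1.96$**

| Power | Conventional factor $c+z$ | Lower bound | Upper bound | Source of upper bound |
|---|---|---|---|---|
| 0.65 | 2.35 | 2.35 | 2.35 | Theorem 2(a) |
| 0.80 | 2.80 | 2.86 | 2.93 | Theorem 1 |
| 0.90 | 3.24 | 3.79 | 3.91 | Theorem 1 |
| 0.95 | 3.60 | 4.87 | 4.92 | Theorem 2(b) |
| 0.99 | 4.29 | 6.89 | 6.89 | Theorem 2(b) |

Notes. Entries are rounded, and upper bounds are rounded up. The 0.90 row uses the first bound in (5) together with $\bar S\ge\sqrt{2/\pi}$. The latter holds for quadratic $S$, because $(\sum_ib_i\xi_i^2)^{1/2}\ge\sum_ib_i|\xi_i|$ for nonnegative weights that sum to 1.

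**Table 2. Factors for $\alpha=0.05$ and $\lambda=0.8$**

| $\nu=q-1$ | $c$ | $\delta_\nu$ | $\kappa\sqrt{1+c^2}$ | $b_0+1/b_0$ |
|---|---|---|---|---|
| 1 | 12.71 | 16.33 | 16.95 | – |
| 2 | 4.30 | 5.65 | 5.87 | – |
| 3 | 3.18 | 4.26 | 4.44 | – |
| 4 | 2.78 | 3.76 | 3.92 | 3.69 |
| 5 | 2.57 | 3.51 | 3.67 | 3.37 |
| 6 | 2.45 | 3.37 | 3.52 | 3.18 |
| 7 | 2.36 | 3.27 | 3.41 | 3.05 |
| 8 | 2.31 | 3.20 | 3.34 | 2.97 |
| 9 | 2.26 | 3.15 | 3.29 | 2.90 |
| 10 | 2.23 | 3.11 | 3.25 | 2.85 |
| 11 | 2.20 | 3.08 | 3.21 | 2.81 |
| 12 | 2.18 | 3.05 | 3.19 | 2.78 |
| $\infty$ | 1.96 | 2.80 | 2.93 | 2.73 |

Notes. The $c$ and $\delta_\nu$ columns are standard central and noncentral t values.

## Appendix A: Proofs

### A.1. Quantiles of convex functions

Let $\Pi$ be standard normal measure on $\mathbb R^n$. Ehrhard's (1983) inequality states that, for nonempty convex sets $K_0,K_1$ and $t\in[0,1]$,

$$\Phi^{-1}\big(\Pi((1-t)K_0+tK_1)\big)\ge(1-t)\Phi^{-1}(\Pi(K_0))+t\,\Phi^{-1}(\Pi(K_1)).$$

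**Lemma 1.** Let $f$ be convex with $f(\xi)$ square integrable. Let $h(x)$ be the $\Phi(x)$-quantile of $f(\xi)$, so that $h(X)$ has the law of $f(\xi)$. Then $h$ is nondecreasing and convex. If $w=w(X)\ge0$ is square integrable with $E(w)=1$ and $E(wX)=z$, then

$$h(z)\le E[w\,h(X)]. \tag{A.1}$$

*Proof.* The convex sets $K_i=\{f\le h(x_i)\}$, $i=0,1$, have measure at least $\Phi(x_i)$. On $(1-t)K_0+tK_1$, we have $f\le(1-t)h(x_0)+th(x_1)$. By Ehrhard's inequality, this set has measure at least $\Phi((1-t)x_0+tx_1)$. Hence $h$ is convex. Inequality (A.1) is Jensen's inequality for the density $w\phi$. ∎

In A.2 and A.3, $h$ is the quantile map of the convex function $D$, so that $F=h(z)$.

### A.2. Proof of Theorem 1

Take $w=(X-u)_+/m_1(u)$. By (4), $E(w)=1$, $E(wX)=z$, and $E(w^2)=\kappa^2$. Also $E(D)=c\bar S$ and $E(D^2)=1+c^2$. By (A.1),

$$F\le E(D)+Cov(w,h(X))\le E(D)+\sqrt{\kappa^2-1}\,\sqrt{Var(D)}.$$

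This is the first bound in (5). The second follows from the Cauchy–Schwarz inequality in $\mathbb R^2$.

Now drop evenness. On an enlarged probability space, choose $X$ so that $D=h(X)$. Then (A.1) gives $F\le cE(wS)+E[w\cdot(-Z)]$. The first term is at most $c\kappa$. The second is at most $E(wX)=z$ by the rearrangement inequality, because $w$ is nondecreasing in $X$ and $-Z$ has the law of $X$.

For equality, take $S=(-Z-u)_+/\sqrt{m_2(u)}$. Then $D$ is increasing in $-Z$, so $F=z+c(z-u)/\sqrt{m_2(u)}=z+c\kappa$. ∎

### A.3. Proof of Theorem 2

*Part (a).* Let $\theta=cz/(2\Phi(c)-1)\in(0,1]$. Choose $\Psi$ with

$$\Psi'(y)=c+\theta\max\{-c,\min(y-c,c)\}.$$

Then $\Psi'\ge0$, $0\le\Psi''\le1$, and $\Psi'(c+t)+\Psi'(c-t)=2c$. Taylor's formula at $s=1$ gives, for all $s$ and $t$,

$$\frac{\Psi(cs+t)+\Psi(cs-t)}2\le\frac{\Psi(c+t)+\Psi(c-t)}2+c^2(s-1)+\frac{c^2(s-1)^2}2 .$$

The last two terms sum to $c^2(s^2-1)/2$. Since $(S,Z)$ and $(S,-Z)$ have the same law and $E(S^2)=1$, it follows that $E\Psi(h(X))\le E\Psi(c+X)$. By convexity of $\Psi$,

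$$E[\Psi'(c+X)(h(X)-c-X)]\le0.$$

The weight $w=\Psi'(c+X)/c$ has mean 1. Integration by parts gives $E(wX)=\theta\Pr(|X|<c)/c=z$. Thus (A.1) yields $F\le c+z$. Equality is approached by taking $S^2=\chi^2_n/n$, independent of $Z$, with $n\to\infty$.

*Part (b).* If $S=|Z|$, then $D\ge-(c+1)Z$, which gives the lower bound.

For the upper bound, note that $v+m_3(v)/m_2(v)$ is continuous, equals $4\phi(0)$ at $v=0$, and tends to infinity. Hence $v$ exists. Put $t=(c+1)v$ and $\Psi(y)=(|y|-t)_+^3$. This function is even, and $\Psi''$ is convex. Define

$$A(y,x)=\Psi(x+c\sqrt y)+\Psi(x-c\sqrt y).$$

Then $\partial A/\partial y=(c^2/2)\int_{-1}^1\Psi''(x+sc\sqrt y)\,ds$ is nondecreasing in $y$, so $A$ is convex in $y$.

Rotate coordinates so that $S^2=\sum_ib_i\xi_i^2$, with $b_i\ge0$ and $\sum_ib_i=1$. Let $J(s)=E\Psi(\sqrt sX)$. This function is convex, because $J'(s)=E\Psi''(\sqrt sX)/2$ is nondecreasing. The variables $Z\pm c\xi_i$ have variances $1+c^2\pm2ca_i$, with $|a_i|\le1$. Therefore

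$$2E\Psi(D)=EA(S^2,Z)\le\sum_ib_i\,EA(\xi_i^2,Z)\le J((c+1)^2)+J((c-1)^2).$$

The right side equals $2(c+1)^3[m_3(v)+\gamma^3m_3(v/\gamma)]$. The ratio $m_3(v)/\phi(v)=\int_0^\infty s^3e^{-vs-s^2/2}ds$ is decreasing in $v$. Consequently

$$E(h(X)-t)_+^3\le(c+1)^3m_3(v)(1+\epsilon),\qquad \epsilon=\gamma^3e^{-v^2(\gamma^{-2}-1)/2}.$$

Apply (A.1) with $w=(X-v)_+^2/m_2(v)$, for which $E(wX)=z$. Hölder's inequality gives

$$F-t\le(Ew^{3/2})^{2/3}\big(E(h(X)-t)_+^3\big)^{1/3}\le(c+1)(z-v)(1+\epsilon)^{1/3}.$$

Since $(1+\epsilon)^{1/3}\le1+\epsilon/3$, this proves (7). ∎

### A.4. Proof of Theorem 3

We use Lindeberg's replacement method. Let $D_\eta=\sqrt{c^2S^2+\eta^2}-Z$, so that $D\le D_\eta\le D+\eta$. Put $\ell_i=|a_i|+c\|\mathbf v_i\|$.

As a function of $\xi_i$, the square root has the form $\sqrt{A^2+x^2}$, where $A\ge\eta$ and $x$ is affine with slope $c\|\mathbf v_i\|$. Hence the $k$th derivative of $D_\eta$ in $\xi_i$ is at most $\ell_i^k/\eta^{k-1}$ in absolute value, for $k=1,2,3$.

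Let $\zeta$ be the $C^2$ function that equals 1 on $(-\infty,0]$ and 0 on $[1,\infty)$, with third derivative $-32,32,32,-32$ on the successive quarters of $[0,1]$. Then $|\zeta'|\le2$ and $|\zeta''|\le8$. The function $f=\zeta((D_\eta-F-\eta)/\eta)$ lies between the indicators of $\{D\le F\}$ and $\{D\le F+2\eta\}$. Its third derivative in $\xi_i$ is bounded by $(32+24+2)\ell_i^3/\eta^3$.

Replace the non-normal $\xi_i$ one at a time by standard normal variables. The first two moments match, so each replacement changes $E(f)$ by at most

$$\frac{58\,\ell_i^3}{6\eta^3}\big(E|\xi_i|^3+E|X|^3\big)\le\frac{26\,\ell_i^3E|\xi_i|^3}{\eta^3}.$$

Here we used $E|X|^3<1.6$ and $E|\xi_i|^3\ge1$. Under normality $E(f)\ge\lambda$, which proves (8). ∎

### A.5. An averaged convexity property of the Type II error

**Lemma 2.** Let $W$ be a finite sum of independent gamma variables with scales $\theta_i>0$ and shapes $s_i$. Suppose each $2s_i$ is an integer and $\sum_is_i>2$, and let $\theta=\max_i\theta_i$. Let $b\ge2.3$, $\delta=b+1/b$, and $\psi(w)=\Phi(\sqrt w-\delta)$. If

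$$1.15+2\theta\le E(W)\le b^2,$$

then $E\psi''(W)\ge0$.

*Proof. Step 1: the density near zero.* Let $p$ be the density of $W$. Let $p_i$ be the density of $W$ plus an independent exponential variable with mean $\theta_i$. Laplace transforms give $wp=\sum_is_i\theta_ip_i$ and $\theta_ip_i'=p-p_i$. Differentiating the first identity,

$$p+wp'=\sum_is_i(p-p_i).$$

If $p$ is nondecreasing on $[0,w]$, then $p_i(w)\le p(w)$ for each $i$. In that case,

$$p+wp'\ge\theta^{-1}\sum_is_i\theta_i(p-p_i)=\frac{E(W)-w}{\theta}\,p .$$

Near zero, $p'>0$. The last display shows that the first positive zero of $p'$ is at least $E(W)-\theta$. It then shows that $wp'\ge p$ for $w\le E(W)-2\theta$. Hence $p(w)/w$ is nondecreasing on $(0,1.15]$.

Let $R=\sqrt W$, with density $f_R(y)=2yp(y^2)$. We have shown that $f_R(y)/y^3$ is nondecreasing for $y\le\sqrt{1.15}$.

*Step 2: a consequence of Lemma 1.* For every $\tau>0$,

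$$E\big[(b-R)\,e^{-(b-R)^2/(2\tau^2)}\big]\ge0. \tag{A.2}$$

Indeed, $R$ is the Euclidean norm of a normal vector. With $X$ independent of $R$, the variable $R+\tau X$ is therefore a convex function of a standard normal vector. It has a smooth positive density. If $h$ is its quantile map, this density equals $\phi(x)/h'(x)$ at $h(x)$. By Lemma 1, the density is nonincreasing on $[h(0),\infty)$.

Taking $w=1$ in (A.1) gives $h(0)\le E(R)\le b$. So the derivative of the density at $b$ is nonpositive, which is (A.2).

*Step 3: a pointwise comparison.* Direct calculation gives

$$\psi''(y^2)=\frac{\phi(\delta-y)(y-1/b)(b-y)}{4y^3}.$$

Put $x=y/b$ and $\epsilon=b^{-2}<1/4$. Up to a positive constant, $\psi''(y^2)$ equals $(b-y)\phi(b-y)\Omega(x)$, where

$$\Omega(x)=\frac{e^{x-1}(x-\epsilon)}{(1-\epsilon)x^3}.$$

Let $\Omega_0(x)=e^{(x-1)^2/4}$. Inequality (A.2), with $\tau^{-2}=1-\epsilon/2$, says that $(b-R)\phi(b-R)\Omega_0(R/b)$ has a nonnegative mean. It remains to prove that

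$$\int_0^\infty f_R(y)\,\Delta(y)\,dy\ge0,\qquad \Delta(y)=(b-y)\phi(b-y)[\Omega(x)-\Omega_0(x)]. \tag{A.3}$$

First let $x=1+t\ge1$. Bernoulli's inequality gives $(x-\epsilon)/(1-\epsilon)\le1+4t/3\le x^{4/3}$. Therefore

$$\log\Omega(x)\le t-\tfrac53\log(1+t)\le\frac{t(t-2/3)}{1+t}\le\frac{t^2}4 .$$

The last step holds because $t^2-3t+8/3>0$. Thus $\Omega\le\Omega_0$ and $\Delta(y)\ge0$ for $y\ge b$.

Next let $0<x<1$. The inequality $\log x\le-(1-x)-(1-x)^2/2$ gives $x\Omega_0(x)\le e^{x-1}$. Therefore

$$\Omega(x)-\Omega_0(x)\ge\frac{e^{x-1}}{x^3}\left(\frac{x-\epsilon}{1-\epsilon}-x^2\right)=\frac{e^{x-1}}{x^3}(1-x)\left(x-\frac{\epsilon}{1-\epsilon}\right).$$

With $y_0=b/(b^2-1)$ and a constant $C>0$, this reads

$$\Delta(y)\ge C\,y^{-3}(b-y)^2\phi(\delta-y)(y-y_0),\qquad 0<y<b. \tag{A.4}$$

In particular, $\Delta(y)\ge0$ for all $y\ge y_0$.

*Step 4: the interval $(0,2y_0)$.* Since $b\ge2.3$, we have $2y_0\le\sqrt{1.15}<1.073$. On this interval, $(\delta-y)(b-y)\ge1.661\times1.227>2$. It follows that $(b-y)^2\phi(\delta-y)$ is increasing there.

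By Step 1 and (A.4), $f_R(y)\Delta(y)$ is at least $(y-y_0)$ times a nonnegative nondecreasing function on $(0,2y_0)$. Such a product has a nonnegative integral over this interval. This proves (A.3). ∎

### A.6. Proof of Theorem 4

*Lower bound.* Let group 1 have $q$ clusters. Set all $\alpha_j=0$, and set the means and covariances of the other groups to zero. In group 1, let $\mathbf y_j=x_j\boldsymbol\omega_1/\|\boldsymbol\omega_1\|^2$, with $x_j$ independent $N(\beta,s^2)$. This submodel lies in both Models A and B, and it has $V=s^2/q$.

In this submodel, a valid rule yields a level $\alpha/2$ test of $\beta=0$ against $\sqrt q\beta/s\ge\delta$. The one-sided t-test is uniformly most powerful among scale-invariant tests for this problem. By the Hunt–Stein theorem, it maximizes the minimum power among all tests (Lehmann & Romano, 2005, Chapters 6 and 8). Hence $F^*\ge\delta_\nu$.

*Validity.* In Model A, the test in (10) has

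$$S^2=\sum_gb_g\,\chi^2_{\nu,g}/\nu .$$

Here $b_g$ is group $g$'s share of $V$, and the chi-square variables are independent of each other and of $Z$. The function $y\mapsto\Phi(-c\sqrt y)$ is convex. By Jensen's inequality, each declaration has null probability at most $\alpha/2$. This is the classical argument. Theorem 1 now gives $F^*\le\kappa\sqrt{1+c^2}$.

*Exact power.* By (11), we can write $\delta_\nu=b+1/b$ with $b\ge b_0$. At this standardized effect, the Type II error is $E\psi(W_0)$, where $W_0=c^2S^2$. The variable $W_0$ is a sum of gamma variables with common shape $\nu/2$ and scales $\theta_g=2c^2b_g/\nu$.

Relabel the groups so that $\theta_1$ is largest, and suppose $\theta_2>0$. Let $\mathcal E_1,\mathcal E_2$ be independent standard exponential variables, and put $W=W_0+\theta_1\mathcal E_1+\theta_2\mathcal E_2$. Size-biasing a gamma variable gives

$$\frac{\partial}{\partial\theta_g}E\psi(W_0)=\frac\nu2E\psi'(W_0+\theta_g\mathcal E_g),\qquad g=1,2.$$

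Integration by parts gives $E\psi'(W)-E\psi'(W_0+\theta_2\mathcal E_2)=\theta_1E\psi''(W)$, and likewise with the indices exchanged. These expectations are finite, because $\psi''(w)=O(w^{-3/2})$ near zero and $\nu\ge4$. Combining the identities,

$$\left(\frac{\partial}{\partial\theta_1}-\frac{\partial}{\partial\theta_2}\right)E\psi(W_0)=\frac\nu2(\theta_1-\theta_2)E\psi''(W). \tag{A.5}$$

Since $\theta_1+\theta_2\le2c^2/\nu$, we have

$$E(W)\le c^2(1+2/\nu)\le b^2,\qquad E(W)-2\theta_1\ge c^2(1-2/\nu)\ge1.15 .$$

Lemma 2 therefore shows that (A.5) is nonnegative. Moving variance from any other group into group 1 cannot decrease the Type II error.

After all the variance has been moved, $S^2=\chi^2_\nu/\nu$, and the Type II error is $1-\lambda$ by (9). So the original power is at least $\lambda$. Power increases with the standardized effect, and thus $F^*=\delta_\nu$.

*Conventional levels.* Let $\alpha=0.05$. Since $\delta_\nu$ increases with $\lambda$, it suffices to check (11) at $\lambda=0.8$. Table 2 does so for $4\le\nu\le12$. For $\nu\ge12$, we have $b_0+1/b_0\le2.78$, because $b_0$ is nonincreasing in $\nu$. Also $\delta_\nu\ge2.80$, because the t-test cannot be more powerful than the test with known variance. ∎

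### A.7. Proof of Theorem 5

The lower bound was proved in A.6. For the upper bound, keep $q\lfloor M_g/q\rfloor$ clusters in group $g$ and divide them into $q$ equal blocks. For $l=1,\dots,q$, let $\hat\beta_l$ be the sum over groups of the mean of $x_j$ in block $l$.

The $\hat\beta_l$ are independent normal variables with mean $\beta$. Their average has variance at most $r^2V$. If this variance is zero, the sign of $\beta$ is observed without error. Otherwise, apply the one-sample t-test to them.

Bakirov and Székely (2006) prove that this test has two-sided size at most $\alpha$ for arbitrary variances when $\alpha\le0.083$. By symmetry, it is valid in our sense. Its squared standard error is quadratic and unbiased, so Theorem 1 gives (12).

For the last claim, Table 2 covers $\nu\le12$. Let $\nu\ge13$, and let $h$ be the quantile map of $D=c\sqrt{\chi^2_\nu/\nu}-Z$, with the two terms independent. Put $z_0=\Phi^{-1}(0.975)$. Then $h(-z_0)=0$ and $h(z)=\delta_\nu$.

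The function $D$ is Lipschitz in $\xi$ with constant $L=\sqrt{1+c^2/\nu}$. By the Gaussian isoperimetric inequality, $h$ is also $L$-Lipschitz. Together with the convexity of $h$, this gives

$$|h(x)|\le\delta_\nu\frac{|\min(x,z)+z_0|}{z+z_0}+L(x-z)_+ .$$

Square both sides and take expectations, using $m_1(z)=0.11164$ and $m_2(z)=0.10604$. We obtain

$$1+c^2\le0.5237\,\delta_\nu^2+0.2233\,L\delta_\nu+0.1061\,L^2 .$$

Since $c\ge z_0$ and $\nu\ge13$, we have $L\le0.5173\sqrt{1+c^2}$. If $\delta_\nu\le1.255\sqrt{1+c^2}$, the right side would be below $0.999(1+c^2)$, a contradiction. Hence $\kappa\sqrt{1+c^2}/\delta_\nu<1.33/1.255<1.06$. ∎
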